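\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathsf{poly}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Optimal Erasure Code Families from\\ Staggered Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chen, Cheraghchi, and Shagrithaya proved that over every fixed finite
  field there is a strongly explicit family of linear codes of rate
  $1-\delta-\eta$, of size independent of the block length, in which
  each pattern of a $\delta$ fraction of erasures defeats at most an
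  $\eps$ fraction of the codes. We give a short proof of this theorem
  that uses no extractor, no expander, and no asymptotically good outer
  code over a constant alphabet. It consists of a union bound, a
  collision count for a universal hash function, and a count of the
  roots of a polynomial. The codes have quasi-linear time encoders and
  decoders, as before, and the size of the family drops from
  $O(\eps^{-5}\eta^{-10})$ to $O(\eps^{-1}\eta^{-8})$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

\subsection{Background}

A code that survives every pattern of a $\delta$ fraction of erasures
has asymptotic rate at most $1-\delta$. Reed--Solomon codes meet this
Singleton bound, but their alphabet grows with the length, and the
Plotkin bound forbids even approaching it over a fixed alphabet
\cite{MS77}. The obstruction disappears if the sender and receiver
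share a random seed that selects one code from a family, while the
erasures are chosen without knowledge of the seed. The question is then
how small an explicit family can be.

The family of all linear codes works, but is exponentially large. For a
fixed gap to the Singleton bound, Cheraghchi \cite{Che09} obtained
explicit families of size polynomial in the length. Chen, Cheraghchi,
and Shagrithaya \cite{CCS25} brought the size down to a constant. From
this theorem they derived linear extractors for symbol-fixing sources
with constant seed length, optimal erasure codes on bipartite graphs,
and strongly explicit nearly-MDS codes. Recent work on rank extractors
and condensers over small fields \cite{GRSZ26,CDG26} treats arbitrary
subspaces in place of erasure patterns, with families whose size grows
with the length.

The proof in \cite{CCS25} concatenates a high-rate outer code over a
constant alphabet with a family of short inner codes. It then scatters
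the coordinates using the zig-zag extractor of Reingold, Vadhan, and
Wigderson \cite{RVW00}, freezing or discarding symbols when the fibers
of the extractor have the wrong size. The outer code is itself a double
concatenation. To reach the stated family size, the result is passed
through the constructions of graph codes and nearly-MDS codes, and the
outcome is used as a better outer code in a second round.

\subsection{Overview of the Results and Techniques}

We give an elementary proof of the main theorem of \cite{CCS25}
(Theorem~1 there, stated in full as Corollary~29), with a smaller family.

\begin{thm}[Theorem~\ref{thm:main}, Simplified]
  Fix a prime power $q$, and let $\delta\in[0,1)$ and
  $\eps,\eta\in(0,1)$. For every $N\ge\poly(1/(\eps\eta))$ there is a
  strongly explicit family of $O(\eps^{-1}\eta^{-8})$ linear codes in
  $\F_q^N$, of rate at least $1-\delta-\eta$, in which each set of at
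  most $\delta N$ erasures defeats at most an $\eps$ fraction of the
  codes. Encoding and decoding take quasi-linear time.
\end{thm}

\paragraph{Nested Inner Codes.}
Plain concatenation fails because the erasures may be spread unevenly
over the inner blocks. The extractor in \cite{CCS25} evens them out.
We leave them where they are, and arrange that each block is useful in
proportion to how much of it survives. A block encodes $K$ large
symbols, placed in slots $1,\dots,K$. The inner code is \emph{nested}:
if a little more than a $j/K$ fraction of the block survives, then
slots $1,\dots,j$ can be recovered once the other slots are known.

\paragraph{Staggering.}
The message is a list of about $T=K^2$ polynomials $f_1,f_2,\dots$,
which are decoded in order. Each block has an offset $\tau\in[T]$, and
its $j$th slot holds a value of $f_{\tau-j}$. Suppose that all
polynomials before $f_c$ are known. A block with enough survivors for
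$s$ slots then reveals a value of $f_c$ whenever its offset is one of
$c+1,\dots,c+s$. For a random offset this has probability $s/T$.
Since this is linear in $s$, the expected number of revealed values
depends only on the \emph{total} number of surviving slots. There are
only constantly many offsets, so a hash function with constantly many
seeds is enough to keep these numbers near their expectations.

\paragraph{Iteration.}
The resulting long codes are again nested, simply by the degrees of the
polynomials. Thus one step turns a nested family into an exponentially
longer one with the same seeds. We apply it three times, starting from
a family that is short enough to find by exhaustive search.

\paragraph{Origin of the Ideas.}
Protecting the levels of a nested inner code by separate outer codes is
the generalized concatenation of Blokh and Zyablov \cite{BZ74}. The
closest precedent for our step is the staircase of Hassani and Urbanke
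\cite{HU14}, who shift polar blocks against one another and place
Reed--Solomon codewords across the columns. Diagonal layering
\cite{Fos96} and spatial coupling \cite{KRU13} are related. In
\cite{HU14} all blocks see the same memoryless channel, so fixed shifts
suffice. What we add is the hashing of the shifts, which handles
adversarial erasures with a constant seed, and the iteration. Short
blocks at random offsets also appear in work of Dietzfelbinger and
Walzer \cite{DW19}. Our starting family is a nested version of the
random family in \cite[Lemma~16]{CCS25}. Repeating a concatenation
\cite{For66} to shorten an exhaustive search is a standard device, used
for instance in \cite[Proposition~23]{CCS25}.

\subsection{Organization}

Section~\ref{sec:families} defines erasure code families and their
nested variant, and shows that the latter exists.
Section~\ref{sec:codes} gives the lengthening step and proves the main
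theorem. Section~\ref{sec:conclusion} discusses a question raised in
\cite{CCS25}.

\subsection{Preliminaries and Notation}\label{sec:prelim}

As in \cite{CCS25}, the prime power $q$ is a constant. We write
$[N]=\{1,\dots,N\}$ and $\log=\log_2$. Messages are row vectors, and
$y|_U$ is the restriction of a vector $y$ to the positions in $U$. For
a real number $r$, a vector is \emph{supported on the first $r$
positions} if it vanishes at every position greater than $r$. A family
of codes of length $N$ is \emph{strongly explicit} if any given entry
of a generator matrix of any given member can be computed in time
$\poly(\log N)$.

We quote two standard facts, and need them only for running times.
First, an irreducible polynomial of degree $\ell$ over a fixed finite
field can be found deterministically in time $\poly(\ell)$
\cite{Sho90}. Hence an operation in $\F_{q^\ell}$ costs $\poly(\ell)$.
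Second, a polynomial of degree less than $n$ can be evaluated at $n$
distinct points, or interpolated from its values there, with
$n\cdot\poly(\log n)$ field operations \cite[Chapter~10]{GG13}.

\section{Erasure Code Families and Nested Families}\label{sec:families}

\subsection{Erasure Code Families}

\begin{defn}[{\cite[Definition~13]{CCS25}}]\label{def:family}
  A list of linear codes in $\F_q^N$ is an
  \emph{$[N,\delta,\eps]_q$-erasure code family} if, for each
  $S\subseteq[N]$ with $|S|\le\delta N$, at most an $\eps$ fraction of
  the codes contain a nonzero word supported on $S$. It has
  \emph{rate $R$} if at least a $1-\eps$ fraction of the codes have
  dimension $RN$.
\end{defn}

We work with a version that covers all erasure fractions at once. From
now on, $K\ge2$ and $D\ge K^2$ are powers of two, and
\[
  T:=K^2.
\]
All families have $D$ members, indexed by \emph{seeds} $z\in\F_D$.

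\begin{defn}[Nested Family]\label{def:nested}
  A set $U\subseteq[N]$ \emph{resolves $r$ rows} of a matrix
  $G\in\F_q^{N\times N}$ if $(xG)|_U\ne0$ for every nonzero $x$
  supported on the first $r$ positions. (This is vacuous for $r<1$.)
  For $\gamma\ge0$, matrices $G_z\in\F_q^{N\times N}$, $z\in\F_D$, form
  an \emph{$(N,\gamma,b)$-nested family} if each $U\subseteq[N]$
  resolves $|U|-\gamma N$ rows of $G_z$ for all but at most $b$
  seeds $z$.
\end{defn}

Here $U$ is the set of surviving positions. It resolves $k$ rows of $G$
exactly when every message encoded by the first $k$ rows of $G$ is
determined by the symbols in $U$.

\subsection{Existence of Nested Families}

\begin{lem}\label{lem:base}
  For every $L\ge D$, an $(L,1/K,2K)$-nested family exists and can be
  found in time $q^{O(DL^2)}$.
\end{lem}

\begin{proof}
  Choose the $D$ matrices uniformly and independently. For fixed $U$
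  and $x\ne0$, we have $(xG_z)|_U=0$ with probability $q^{-|U|}$. At
  most $q^{|U|-L/K}$ nonzero vectors are supported on the first
  $|U|-L/K$ positions, so a seed fails for $U$ with probability at most
  $2^{-L/K}$. The probability that some $2K+1$ seeds all fail for a
  common set $U$ is therefore at most
  \[
    2^L\cdot2^D\cdot2^{-(2K+1)L/K}<1.
  \]
  To find a family, test each of the $q^{DL^2}$ candidates against all
  sets $U$ by Gaussian elimination.
\end{proof}

\section{Erasure Code Families by Staggered Concatenation}\label{sec:codes}

\subsection{The Construction}\label{sec:construction}

Let $(G_z)$ be an $(L,\gamma,b)$-nested family with $L=K\ell$ for an
integer $\ell$. We build a family $(G'_z)$ of any length $N$ in the range
\begin{equation}\label{eq:range}
  DT\cdot L\le N\le2^{L/K}.
\end{equation}
There will be $M:=\lfloor N/L\rfloor\ge DT$ blocks. Identify
$\F_{q^\ell}$ with $\F_q^\ell$ through a basis, and let
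$\alpha_i\in\F_{q^\ell}$ be given by the base-$q$ digits of $i-1$, for
$i\in[M]$. These points are well defined and distinct because
$M\le2^\ell$.

\paragraph{The Offsets.}
Give each block $i$ a label $(u_i,v_i)\in\F_D\times\F_2^{\log T}$ by
cycling through the $DT$ possible labels. Each label is used at most
$\lceil M/(DT)\rceil\le2M/(DT)$ times. Fix an $\F_2$-linear surjection
$\pi\colon\F_D\to\F_2^{\log T}$. The \emph{offset} of block $i$ under
the seed $z$ is
\[
  h_z(i):=\pi(zu_i)+v_i,
\]
which we read as an element of $[T]$ through a fixed bijection. This is
a universal hash function of the label \cite{CW79}: two blocks with
different labels have equal offsets for at most $D/T$ seeds. Indeed,
there are exactly $D/T$ such seeds if $u_i\ne u_{i'}$, and none
otherwise. The next proof is the collision count behind the leftover
hash lemma \cite{ILL89}.

\begin{prop}\label{prop:hash}
  Let $A_1,\dots,A_K\subseteq[M]$. All but at most $2K^4$ seeds $z$
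  satisfy
  \[
    \sum_{j=1}^K|A_j\cap h_z^{-1}(\tau_j)|
    \ge\frac1T\Bigl(\sum_{j=1}^K|A_j|-M\Bigr)
    \qquad\text{for all }\tau_1,\dots,\tau_K\in[T].
  \]
\end{prop}

\begin{proof}
  Put $d_z(j,\tau):=|A_j\cap h_z^{-1}(\tau)|-|A_j|/T$ and
  $V_z:=\sum_{j,\tau}d_z(j,\tau)^2$. Expanding the squares gives
  \[
    \sum_zV_z=\sum_{j=1}^K\ \sum_{i,i'\in A_j}
    \Bigl(\bigl|\{z:h_z(i)=h_z(i')\}\bigr|-\frac DT\Bigr)
    \le\frac{2KM^2}{T},
  \]
  because a pair with different labels contributes at most $0$, and for
  each $j$ the at most $2M^2/(DT)$ pairs with equal labels contribute at
  most $D$ each. So at most $2K^2T=2K^4$ seeds have $V_z>M^2/(KT^2)$.
  For the others, the Cauchy--Schwarz inequality gives
  $|\sum_jd_z(j,\tau_j)|\le\sqrt{KV_z}\le M/T$.
\end{proof}

\paragraph{The Encoder.}
Pad a message $x\in\F_q^N$ with zeros and read it, $\ell$ symbols at a
time, as $\xi_1,\xi_2,\ldots\in\F_{q^\ell}$. Deal these elements in turn
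to $T-K$ polynomials:
\[
  f_c(X):=\sum_{e\ge0}\xi_{e(T-K)+c}\,X^e\qquad(c\in[T-K]).
\]
Set $f_c:=0$ for every other integer $c$. The coefficients of $X^e$ come
from positions greater than $(T-K)\ell e$, so for every real $\kappa$,
\begin{equation}\label{eq:degree}
  \begin{gathered}
  \text{if $x$ is supported on the first $(T-K)\ell\kappa$ positions,}\\
  \text{then every nonzero $f_c$ has degree less than $\kappa$.}
  \end{gathered}
\end{equation}
For a block $i$ with offset $\tau=h_z(i)$, fill its $K$ slots as
follows (see Figure~\ref{fig:stagger}):
\[
  w_i:=\bigl(f_{\tau-1}(\alpha_i),\,f_{\tau-2}(\alpha_i),\,\dots,\,
  f_{\tau-K}(\alpha_i)\bigr)\in(\F_{q^\ell})^K=\F_q^L.
\]
Finally, let $G'_z\in\F_q^{N\times N}$ be the matrix of the
$\F_q$-linear map
\[
  x\longmapsto(w_1G_z,\,w_2G_z,\,\dots,\,w_MG_z,\,0,\dots,0),
\]
which ends with $N-ML<L$ zeros.

\begin{figure}[t]
  \[
    \renewcommand{\arraystretch}{1.4}
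    \begin{array}{l|cccccc}
      & f_1&f_2&f_3&f_4&f_5&f_6\\ \hline
      \text{block 1, offset 4}&\boxed{3}&\boxed{2}&\boxed{1}&&&\\
      \text{block 2, offset 6}&&&3&2&\boxed{1}&\\
      \text{block 3, offset 5}&&3&\boxed{2}&\boxed{1}&&\\
      \text{block 4, offset 7}&&&&3&\boxed{2}&\boxed{1}
    \end{array}
  \]
  \caption{A schematic with three slots per block. The entry $j$ in row
    $i$ and column $f_c$ means that slot $j$ of block $i$ holds
    $f_c(\alpha_i)$. A slot is boxed if enough of its block survives to
    recover it once everything to its left is known. Given $f_1$ and
    $f_2$, blocks 1 and 3 reveal values of $f_3$. Hashing the offsets
    gives each column about its expected share of the boxes.}
  \label{fig:stagger}
\end{figure}

\begin{lem}\label{lem:step}
  The matrices $G'_z$ form an $(N,\ \gamma+5/K,\ K^2b+2K^4)$-nested
  family.
\end{lem}

\begin{proof}
  Fix $U\subseteq[N]$, and let $U_i\subseteq[L]$ be its part in block
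  $i$. Define
  \[
    r_i:=|U_i|-\gamma L,\qquad
    A_j:=\{i\in[M]:r_i\ge j\ell\},\qquad
    \kappa:=\frac1T\Bigl(\sum_{j=1}^K|A_j|-2M\Bigr).
  \]
  None of these depends on the seed.

  Say that $z$ \emph{breaks} block $i$ if $U_i$ does not resolve $r_i$
  rows of $G_z$. Each block is broken by at most $b$ seeds, so at most
  $Tb=K^2b$ seeds break more than $M/T$ blocks. Discard these seeds,
  together with the at most $2K^4$ exceptions in
  Proposition~\ref{prop:hash} for $A_1,\dots,A_K$. Fix any remaining
  seed $z$. For $c\in[T-K]$, let $I_c$ be the set of unbroken blocks in
  the disjoint union
  \[
    \bigcup_{j=1}^K\bigl(A_j\cap h_z^{-1}(c+j)\bigr).
  \]
  Applying Proposition~\ref{prop:hash} with $\tau_j=c+j$ and removing at
  most $M/T$ broken blocks, we get
  \begin{equation}\label{eq:many}
    |I_c|\ge\kappa\qquad\text{for every }c\in[T-K].
  \end{equation}

  We claim that $U$ resolves $(T-K)\ell\kappa$ rows of $G'_z$. Suppose
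  that $x\ne0$ is supported on the first $(T-K)\ell\kappa$ positions and
  $(xG'_z)|_U=0$. Let $c$ be least with $f_c\ne0$. Take any $i\in I_c$,
  say with $i\in A_j$ and $h_z(i)=c+j$. Slot $j$ of $w_i$ holds
  $f_c(\alpha_i)$. The later slots hold values of
  $f_{c-1},f_{c-2},\dots$, and these are zero. So $w_i$ is supported on
  the first $j\ell\le r_i$ positions. Since block $i$ is unbroken and
  $(w_iG_z)|_{U_i}=0$, we get $w_i=0$, and in particular
  $f_c(\alpha_i)=0$. By \eqref{eq:many}, the nonzero polynomial $f_c$
  has at least $\kappa$ roots, contradicting \eqref{eq:degree}.

  It remains to estimate $(T-K)\ell\kappa$. Put $a:=\ell\sum_j|A_j|$,
  and note that $a\le N$, $\ell M\le N/K$, and $L\le N/K$. As
  $r_i\le K\ell$, block $i$ lies in at least $r_i/\ell-1$ of the sets
  $A_1,\dots,A_K$. Hence
  \[
    a\ge\sum_{i=1}^M(|U_i|-\gamma L-\ell)
    \ge|U|-L-\gamma N-\ell M\ge|U|-(\gamma+2/K)N,
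  \]
  and therefore
  \begin{equation}\label{eq:count}
    (T-K)\ell\kappa=(1-1/K)(a-2\ell M)\ge a-3N/K
    \ge|U|-(\gamma+5/K)N.
  \end{equation}
  Together with the claim, this proves the lemma.
\end{proof}

\subsection{Setting Up the Parameters}\label{sec:parameters}

Three applications of Lemma~\ref{lem:step} give the following theorem,
which contains Corollary~29 of \cite{CCS25}.\footnote{The size bound
there is $O(1/(\eps^5\eta^{10}\log q))$, with $q$ fixed. Decoding is
described there as succeeding ``whenever possible''. What is proved
about that decoder is that, for each erasure pattern, it succeeds for
at least a $1-\eps$ fraction of the codes, and we state the guarantee
in this form.}

\begin{thm}\label{thm:main}
  Let $\delta\in[0,1)$ and $\eps,\eta\in(0,1)$. There is an
  $N_0=\poly(1/(\eps\eta))$ such that for every $N\ge N_0$ there is a
  strongly explicit $[N,\delta,\eps]_q$-erasure code family of rate at
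  least $1-\delta-\eta$, whose size is a power of two and is
  $O(\eps^{-1}\eta^{-8})$. Apart from a one-time cost of
  $q^{\poly(1/(\eps\eta))}$, an entry of a generator matrix takes time
  $\poly(\log N,1/(\eps\eta))$, and encoding and erasure decoding take
  time $N\cdot\poly(\log N,1/(\eps\eta))$. For each pattern of at most
  $\delta N$ erasures, the decoder recovers every message for at least a
  $1-\eps$ fraction of the codes, and reports failure for the rest.
\end{thm}

\begin{proof}
  Assume $\eta<1-\delta$, since otherwise the zero code suffices. Let
  $K$ and $D$ be the least powers of two with
  \[
    K\ge17/\eta\qquad\text{and}\qquad D\ge5K^8/\eps,
  \]
  so that $D=O(\eps^{-1}\eta^{-8})$. Put $P:=DT\ge2^{50}$ and
  $N_0:=P^8$.

  \medskip\noindent\emph{The lengths.}
  Let $L_3:=\lambda_3:=N$, and for $s=2,1,0$ let
  \[
    \lambda_s:=\lceil\log\lambda_{s+1}\rceil\ge1,\qquad
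    L_s:=P^{s+1}\lambda_s.
  \]
  Then $L_0,L_1,L_2$ are multiples of $K$, and $L_0\ge D$. Each pair
  $(L_s,L_{s+1})$ satisfies \eqref{eq:range}. Indeed,
  $PL_s\le L_{s+1}$ follows from $\lambda_s\le\lambda_{s+1}$ when
  $s<2$, and from $P^4\le\sqrt N$ and $\lceil\log N\rceil\le\sqrt N$
  when $s=2$. Also, since $K\le\sqrt P$,
  \[
    \log L_{s+1}\le3\log P+\lambda_s\le\sqrt P\,\lambda_s\le L_s/K.
  \]

  \medskip\noindent\emph{The codes.}
  Take the family of length $L_0$ from Lemma~\ref{lem:base}, and
  lengthen it to $L_1$, then $L_2$, then $N$. By Lemma~\ref{lem:step},
  the successive families have parameters
  \[
    (L_0,\tfrac1K,2K),\qquad(L_1,\tfrac6K,3K^4),\qquad
    (L_2,\tfrac{11}K,4K^6),\qquad(N,\tfrac{16}K,5K^8).
  \]
  The code with seed $z$ is generated by the first
  $k:=\lceil(1-\delta-\eta)N\rceil$ rows of the corresponding matrix in
  the last family. If $|U|\ge(1-\delta)N$, then
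  \begin{equation}\label{eq:rate}
    |U|-16N/K\ge(1-\delta-\eta)N+N/K\ge k.
  \end{equation}
  So $U$ resolves these $k$ rows for all but at most $5K^8\le\eps D$
  seeds. For each such seed the code has dimension $k$ and corrects the
  erasure of $[N]\setminus U$, as Definition~\ref{def:family} requires.

  \medskip\noindent\emph{Strong explicitness and encoding.}
  Since $DL_0^2\le P^3\lambda_0^2\le\max\{P^6,\lambda_0^4\}$, the search
  in Lemma~\ref{lem:base} takes time $q^{O(P^6)}+q^{O(\lambda_0^4)}$.
  The first term is the one-time cost. The second is $O(\log N)$,
  because $\lambda_0=O(\log\log\log N)$. The families of lengths $L_1$
  and $L_2$ can then be written out in time $\poly(P,\log N)$ by
  encoding the unit vectors.

  Now use the notation of Section~\ref{sec:construction} for the last
  step, so that $L=L_2$. If $x$ is a unit vector, then one $f_c$ is a
  monomial and the others vanish. An entry of $G'_z$ therefore costs one
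  evaluation of $h_z$, one power of $\alpha_i$, and one product
  $w_iG_z$, for a total time of $\poly(P,\log N)$. Encoding a general
  message costs fewer than $T$ multipoint evaluations and $M$ products
  $w_iG_z$, for a total of $N\cdot\poly(P,\log N)$.

  \medskip\noindent\emph{Decoding.}
  By \eqref{eq:degree}, every $f_c$ has degree less than
  $\kappa_0:=k/((T-K)\ell)$. We recover $f_1,\dots,f_{T-K}$ in order. At
  stage $c$, consider each block $i$ with $j:=h_z(i)-c\in[K]$, and test
  by Gaussian elimination whether $U_i$ resolves $j\ell$ rows of $G_z$.
  If it does, subtract the contribution of slots $j+1,\dots,K$, which
  are already known, and solve for the first $j$ slots. This yields
  $f_c(\alpha_i)$. If fewer than $\kappa_0$ blocks pass the test, report
  failure. Otherwise interpolate $f_c$, evaluate it at all the
  $\alpha_i$, and continue. The total time is $N\cdot\poly(P,\log N)$.

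  Every block in $I_c$ passes the test. For each seed retained in the
  proof of Lemma~\ref{lem:step}, we have $|I_c|\ge\kappa\ge\kappa_0$ by
  \eqref{eq:many}, \eqref{eq:count}, and \eqref{eq:rate}. Hence the
  decoder fails for at most $5K^8\le\eps D$ seeds.
\end{proof}

\begin{remark}[Exact Dimension]\label{rem:dimension}
  Definition~\ref{def:family} allows a few codes to have dimension less
  than $k$, but these are easily avoided. Whether the decoder succeeds
  when $U=[N]$ depends only on $G_z$ and the numbers $|h_z^{-1}(\tau)|$.
  By going through the $P$ labels, this can be decided in time
  $\poly(P,\log N)$. A seed that fails for $U=[N]$ fails for every $U$,
  so nothing is lost by replacing its code with that of a seed that
  succeeds for $U=[N]$. All codes then have dimension exactly $k$.
\end{remark}

Through Cheraghchi's correspondence \cite{Che09}, the smaller family
also shortens the seed in \cite[Corollary~30]{CCS25}. A
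\emph{symbol-fixing source} is a random vector in $\F_q^N$ that is
uniform on a set of free coordinates and constant on the others.

\begin{coro}
  Let $0<\eta<\delta<1-\eta$, $\eps\in(0,1)$, and $N\ge N_0$. There are
  explicit seeded linear maps of the following two kinds on $\F_q^N$,
  with seed length $\log(1/\eps)+8\log(1/\eta)+O(1)$.
  \begin{enumerate}
  \item An extractor with at least $(\delta-\eta)N$ output symbols. On
    each symbol-fixing source with at least $\delta N$ free coordinates,
    its output is uniform for at least a $1-\eps$ fraction of the seeds.
  \item A lossless condenser with at most $(\delta+\eta)N$ output
    symbols. On the support of each such source with at most $\delta N$
    free coordinates, it is injective for at least a $1-\eps$ fraction
    of the seeds.
  \end{enumerate}
\end{coro}

\begin{proof}
  Use Theorem~\ref{thm:main} and Remark~\ref{rem:dimension}, and view
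  the source as a column vector. For the extractor, multiply it by a
  generator matrix for erasure fraction $1-\delta$. For the condenser,
  multiply it by a parity check matrix for erasure fraction $\delta$.
  For at least a $1-\eps$ fraction of the seeds, the submatrix on the
  free coordinates has full row rank in the first case and full column
  rank in the second.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Chen, Cheraghchi, and Shagrithaya obtain nearly-MDS codes over constant
alphabets from erasure code families, and ask about an implication in
the other direction. Staggering provides one, because for a fixed
$\delta$ the proof of Lemma~\ref{lem:step} uses only the minimum
distance of the Reed--Solomon code. Take $N=ML$ and the inner family of
Lemma~\ref{lem:base}, with $L=K\ell\ge D$ and $(1-\delta)K>5$. If
$|U|\ge(1-\delta)N$, then $\sum_j|A_j|\ge((1-\delta)K-2)M$. So
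\eqref{eq:many} gives
\[
  |I_c|\ge\kappa_1:=((1-\delta)K-4)M/T
\]
for all $c$, except for at most $3K^4$ seeds. Now let the $f_c$ range
over any $\F_q$-linear code in $(\F_q^\ell)^M$ whose nonzero words have
fewer than $\kappa_1$ zero symbols and whose dimension is at least
$\ell(\kappa_1-M/T)$. Such a code is within about $1/T$ of the Singleton
bound. The same argument gives a family of rate at least
$1-\delta-6/K$, for which $D=O(K^4/\eps)$ seeds suffice.

Random families need only $O(1/(\eps\eta))$ members
\cite[Lemma~16]{CCS25}. Theorem~\ref{thm:main} matches this dependence
on $\eps$. We do not know how to match the dependence on $\eta$
explicitly.

\begin{thebibliography}{GRSZ26}

\bibitem[BZ74]{BZ74}
E.~L. Blokh and V.~V. Zyablov,
\emph{Coding of generalized concatenated codes},
Problems of Information Transmission \textbf{10} (1974), no.~3, 218--222.

\bibitem[CCS25]{CCS25}
Y.~Chen, M.~Cheraghchi, and N.~Shagrithaya,
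\emph{Optimal erasure codes and codes on graphs},
arXiv:2504.03090, 2025.

\bibitem[CDG26]{CDG26}
G.~Cohen, D.~Doron, and N.~Goldgraber,
\emph{Algebraic-geometric Parvaresh--Vardy subspace designs and rank
condensers}, arXiv:2609.32834, 2026.

\bibitem[Che09]{Che09}
M.~Cheraghchi,
\emph{Capacity achieving codes from randomness conductors},
Proceedings of ISIT, 2009, 2639--2643.

\bibitem[CW79]{CW79}
J.~L. Carter and M.~N. Wegman,
\emph{Universal classes of hash functions},
Journal of Computer and System Sciences \textbf{18} (1979), 143--154.

\bibitem[DW19]{DW19}
M.~Dietzfelbinger and S.~Walzer,
\emph{Efficient Gauss elimination for near-quadratic matrices with one
short random block per row, with applications},
Proceedings of ESA, 2019. arXiv:1907.04750.

\bibitem[For66]{For66}
G.~D. Forney, \emph{Concatenated codes}, MIT Press, 1966.

\bibitem[Fos96]{Fos96}
G.~J. Foschini,
\emph{Layered space-time architecture for wireless communication in a
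fading environment when using multi-element antennas},
Bell Labs Technical Journal \textbf{1} (1996), no.~2, 41--59.

\bibitem[GG13]{GG13}
J.~von zur Gathen and J.~Gerhard,
\emph{Modern computer algebra}, third edition,
Cambridge University Press, 2013.

\bibitem[GRSZ26]{GRSZ26}
Z.~Guo, R.~Raj, C.~Shangguan, and Z.~Zhang,
\emph{Explicit rank extractors and subspace designs via function fields,
with applications to strong blocking sets}, arXiv:2604.13431, 2026.

\bibitem[HU14]{HU14}
S.~H. Hassani and R.~Urbanke,
\emph{Universal polar codes},
Proceedings of ISIT, 2014. arXiv:1307.7223.

\bibitem[ILL89]{ILL89}
R.~Impagliazzo, L.~A. Levin, and M.~Luby,
\emph{Pseudo-random generation from one-way functions},
Proceedings of STOC, 1989, 12--24.

\bibitem[KRU13]{KRU13}
S.~Kudekar, T.~Richardson, and R.~Urbanke,
\emph{Spatially coupled ensembles universally achieve capacity under
belief propagation},
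IEEE Transactions on Information Theory \textbf{59} (2013), 7761--7813.

\bibitem[MS77]{MS77}
F.~J. MacWilliams and N.~J.~A. Sloane,
\emph{The theory of error-correcting codes}, North-Holland, 1977.

\bibitem[RVW00]{RVW00}
O.~Reingold, S.~Vadhan, and A.~Wigderson,
\emph{Entropy waves, the zig-zag graph product, and new constant-degree
expanders and extractors}, Proceedings of FOCS, 2000, 3--13.

\bibitem[Sho90]{Sho90}
V.~Shoup,
\emph{New algorithms for finding irreducible polynomials over finite
fields}, Mathematics of Computation \textbf{54} (1990), 435--447.

\end{thebibliography}

\end{document}
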